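\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cb}{\mathcal B}
\newcommand{\bA}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{rmk}{Remark}

\begin{document}
\title{The $0$-Hecke monoid and isoperimetry in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive or Kac--Moody group over $\Fq$, with Weyl group $W$. The $0$-Hecke monoid $(W,\ast)$ describes products of Schubert varieties. We show that it also controls products of arbitrary sets of flags. For every $w\in W$ and every $k$, we determine, up to a factor independent of $q$ and $k$, the least number of flags in relative position $w$ to some member of a set of $k$ flags. For reductive groups over prime fields, we prove the corresponding Cauchy--Davenport theorem for two arbitrary sets. The proofs do not depend on the type. We then make two consequences explicit, type by type.
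\end{abstract}
\maketitle

\subsection*{1.1} Let $G$ be a split reductive group over $\mathbb Z$, or a split simply connected Kac--Moody group. Let $B$ be its standard Borel subgroup, $W$ its Weyl group and $l$ the length function. Multiplication in the $0$-Hecke algebra gives a monoid structure $\ast$ on $W$. By \cite[Lemma 1]{H}, $x\ast y$ is the largest of the products $uv$ with $u\le x$ and $v\le y$. Berenstein and Kazhdan \cite{BK} found a commutative submonoid of $(W,\ast)$ for finite Weyl groups, and He \cite{H} extended it to all finite Coxeter groups and computed it. The geometric meaning of $\ast$ is the equality
$$\overline{BxB}\cdot\overline{ByB}=\overline{B(x\ast y)B}.$$

Thus $q^{l(x\ast y)}$ measures one very special product of sets of cosets over $\Fq$. We will show that, up to a constant factor, no sets have a smaller product than unions of translates of these special ones.

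\subsection*{1.2} Put $\cb=G/B$ and $\cb'=B\backslash G$, with Schubert varieties $\cb_w$ and $\cb'_w$. For $A\subset\cb(\Fq)$, let
$$N_w(A)=\{ab\dot wB;\ a\in G(\Fq),\ aB\in A,\ b\in B(\Fq)\}$$
be the set of flags in relative position $w$ to a member of $A$. The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $G$ and $w$. They never depend on $q$, on the characteristic, or on the sizes of the sets.

\begin{thm}
Let $w\in W$. For every prime power $q$ and every integer $k$ with $1\le k\le|\cb(\Fq)|$,
$$\min_{|A|=k}|N_w(A)|\ \asymp\ \min_{x\in W}\ q^{l(x\ast w)}\Bigl\lceil\frac{k}{q^{l(x)}}\Bigr\rceil.$$
\end{thm}

In particular, if $|A|\ge q^m$, then $|N_w(A)|\gg q^{\min\{l(x\ast w);\ l(x)=m\}}$ whenever $W$ has elements of length $m$. The affine case of the theorem concerns $G(\Fq((t)))$ and an Iwahori subgroup.

For $E\subset(\cb\times\cb')(\Fq)$, let $N(E)\subset G(\Fq)$ be the union of the sets $aB(\Fq)a'$ with $(aB,Ba')\in E$. We write $AA'$ for $N(A\times A')$.

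\begin{thm}
Let $G$ be reductive.

(1) For every prime power $q$ and $1\le k\le|\cb(\Fq)|^2$,
$$\min_{|E|=k}\frac{|N(E)|}{|B(\Fq)|}\ \asymp\ \min_{x,y\in W}\ q^{l(x\ast y)}\Bigl\lceil\frac{k}{q^{l(x)+l(y)}}\Bigr\rceil.$$

(2) For every prime $q$ and $1\le k,k'\le|\cb(\Fq)|$,
$$\min_{|A|=k,\ |A'|=k'}\frac{|AA'|}{|B(\Fq)|}\ \asymp\ \min_{x,y\in W}\ q^{l(x\ast y)}\Bigl\lceil\frac{k}{q^{l(x)}}\Bigr\rceil\Bigl\lceil\frac{k'}{q^{l(y)}}\Bigr\rceil.$$
\end{thm}

\begin{rmk}
The closest earlier result is Oberlin's sharp bound \cite{O} for the number of points in a union of lines or planes of any fixed dimension in $\Fq^n$. It is a type $A$ case of Theorem 1 (see 1.9), and was proved by a hairbrush argument. For shadows of families of subspaces, Chowdhury and Patk\'os \cite{ChP} proved an exact Lov\'asz-type inequality, attained by sub-Grassmannians. Ellenberg and Hablicsek \cite{EH} and Koll\'ar \cite{Ko} studied unions of lines in $3$-space, where the special role of prime fields already appears. We do not know whether Theorem 2(2) holds for all prime powers. Our proofs use compactness and give no explicit constants.
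\end{rmk}

For subvarieties, the corresponding statements on dimensions follow from a degeneration. The difficulty is that a small union over $\Fq$ need not resemble a variety of bounded degree. For example, the Hermitian surface is a union of about $q^2$ lines and has about $q^{5/2}$ points. We will show that it is enough to approximate a union by a variety of bounded degree to high order at one point at a time.

\subsection*{1.3} In the Kac--Moody case we use the following standard facts \cite{M,T}. The set $\cb$ embeds in the projective space of an integrable module of regular highest weight. Each $\cb_v$ is a projective variety, the union of the cells $BuB/B$ for $u\le v$. It lies in a finite $B$-stable sum of weight spaces, on which $B$ acts through a connected solvable algebraic group. For a reduced word, the products $u_{i_1}(t_1)\dot s_{i_1}\cdots u_{i_r}(t_r)\dot s_{i_r}$ parametrize the cell, and they act on an integral basis by polynomials with integer coefficients.

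When $G$ is reductive, we also fix a closed embedding $G\subset SL_r\subset\bA^{r^2}$.

\begin{lem}
Work over an algebraically closed field.

(1) Let $Y,Z$ be closed subsets of a Schubert variety, with $Y$ irreducible. Suppose that $a\cb_w\subset Z$ for all $aB\in Y$. Then there is $x\in W$ with $l(x)=\dim Y$ and $l(x\ast w)\le\dim Z$.

(2) Let $G$ be reductive. Let $Y\subset\cb\times\cb'$ be closed and irreducible of dimension $i+j$, with image of dimension $j$ in $\cb'$. Suppose that a closed set $Z\subset\bA^{r^2}$ contains $aBa'$ for all $(aB,Ba')\in Y$. Then there are $x,y\in W$ with $l(x)=i$, $l(y)=j$ and $l(x\ast y)+\dim B\le\dim Z$.
\end{lem}

We use the familiar degeneration to Borel-fixed subschemes; compare \cite{Hi,EE}. In (2), replace $Z$ by its projective closure. The group $B$, respectively $B\times B$, acts on the product $\mathcal H$ of Hilbert schemes which contains $(Y,Z)$. The hypothesis relating $Y$ and $Z$, read on underlying sets, is invariant. It is also a closed condition on $\mathcal H$. Indeed, the points of the first universal subscheme at which it fails form an open set, and the projection to $\mathcal H$ is flat, hence open. By Borel's fixed point theorem, the hypothesis holds for a fixed pair $(Y_0,Z_0)$ in the closure of the orbit of $(Y,Z)$.

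In (1), $Y_0$ has a component $\cb_x$ of dimension $\dim Y$, and then $\cb_{x\ast w}\subset Z_0$.

In (2), let $H,H'$ be the pullbacks of ample classes on $\cb,\cb'$. Then $Y_0\cdot H^iH'^j=Y\cdot H^iH'^j>0$. So $Y_0$ has a component $\cb_x\times\cb'_y$ with $l(x)=i$ and $l(y)=j$, and then $B(x\ast y)B\subset Z_0$. In both cases $\dim Z_0=\dim Z$. \qed

\

The next lemma is needed only for infinite $W$. It is the theorem of Dymara and Schick \cite{DS} that buildings have finite asymptotic dimension. We include the argument because we need uniformity in $q$. Distance means gallery distance.

\begin{lem}
For every $R$ there are $m$ and $D$, depending only on $W$ and $R$, with the following property. The set $\cb(\Fq)$ can be coloured with $m$ colours so that every monochromatic chain with steps of length at most $R$ has diameter at most $D$.
\end{lem}

By \cite{DJ}, $W$ has such a colouring, say with bound $D_0$. Pull it back by the map $\rho:\cb(\Fq)\to W$ which records the Bruhat cell. Fill in a monochromatic chain to a gallery. Its image under $\rho$ lies in a ball of radius $D_0+R$. Let $U$ be the concentric ball of radius $D_0+R+1$.

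The elements of $U$ have a common prefix $v$ at bounded distance from $U$. To see this, list them so that each is adjacent to an earlier one. Suppose that $v$ serves for the earlier ones and that the next is $us$, where $u=va$ is an earlier one. If $us>u$, keep $v$. Otherwise $a$ and $s$ are suffixes of $u$, hence so is their join $a'$ in the left weak order. Replace $v$ by $ua'^{-1}$. Since $a'$ depends only on $(a,s)$, its length is bounded in terms of $l(a)$. The number of steps is also bounded.

For $c\in\rho^{-1}(U)$, there is a unique flag $c_v\in\rho^{-1}(v)$ on a minimal gallery from $B$ to $c$. Let $c,c'$ be consecutive flags of our gallery, and let $c''$ be the flag of their common panel nearest to $B$. Then $\rho(c'')\in U$ and $c_v=c''_v=c'_v$. So the whole gallery stays at bounded distance from one flag. \qed

\

By a \emph{family} we mean a scheme $\Xi$ of finite type over $\mathbb Z$ and a constructible set $M\subset\Xi\times\bA^n$ with two properties. First, all geometric fibres $M_\xi$ have the same dimension $\sigma$. Second, for $\xi\in\Xi(\Fq)$, the set $M_\xi$ is the image of an injective map $\phi_\xi:\bA^{\sigma-\tau}\times\mathbb G_m^\tau\to\bA^n$ given by Laurent polynomials over $\Fq$ whose degrees are bounded independently of $q$ and $\xi$.

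For a closed set $V\subset\bA^n$, put $Y(V)=\{\xi;\ M_\xi\subset V\}$. Let $e(d)$ be the maximum of $\dim Y(V)$ over all algebraically closed fields and all $V$ of dimension at most $d$, with $\dim\emptyset=-\infty$.

We will often use the following count \cite[Lemma 2.1]{CM}: an affine variety of pure dimension $j$ and degree $\Delta$ has at most $\Delta q^j$ points over $\Fq$. In particular, a $j$-dimensional fibre of a fixed constructible set over $\mathbb Z$ has $O(q^j)$ rational points.

Both theorems rest on the following lemma.

\begin{lem}
For every family there is a constant $C$ with the following property. Let $\emptyset\ne E\subset\Xi(\Fq)$ and $N=\bigcup_{\xi\in E}M_\xi(\Fq)$. Then there are $d\in\{0,\dots,n\}$ and $N_0\subset N$ with $q^d\le C|N_0|$ such that $E_0=\{\xi\in E;\ M_\xi\cap N_0\ne\emptyset\}$ satisfies:

(1) $|E_0|\le Cq^{e(d)-d}|N_0|$;

(2) if $q$ is prime, then $E_0\subset Y(V)$ for some $V$ of dimension at most $d$ defined by equations of degree at most $C$.
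\end{lem}

Its proof occupies 1.6--1.8. We first derive the theorems from it.

\subsection*{1.4 Proof of Theorem 1} Consider any family. Apply Lemma 3 to $E$, then to $E-E_0$, and so on. The members indexed by $E-E_0$ do not meet $N_0$. So we obtain a partition $E=\bigsqcup E_s$, \emph{disjoint} subsets $N_s\subset N$ and integers $d_s$ as in the lemma. For some $d$, the sets $E_s$ with $d_s=d$ contain at least $|E|/(n+1)$ elements in total. Summing (1) over them and using $q^d\le C|N|$, we get
\begin{equation}\label{peel}
|N|\gg q^d\bigl\lceil|E|/q^{e(d)}\bigr\rceil.
\end{equation}

Suppose first that $A\subset\cb_v(\Fq)$ for a fixed $v$. Let $\Xi$ be the disjoint union of the cells of $\cb_v$, and let $M_{aB}$ be the affine cone over $aBwB/B$ with its vertex removed. This is a family, and $|N|=(q-1)|N_w(A)|$ for $E=A$. By Lemma 1(1), there is $x$ with $l(x)=e(d)$ and $l(x\ast w)\le d-1$. Hence \eqref{peel} gives $|N_w(A)|\gg\varphi(|A|)$, where
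$$\varphi(k)=\min_{x\in W}q^{l(x\ast w)}\max\{1,k/q^{l(x)}\}.$$
For finite $W$, this is the required lower bound.

For infinite $W$, use Lemma 2 with $R=2l(w)$. Some colour occurs on at least $k/m$ elements of $A$. These split into sets $A_i$ of diameter at most $D$, at mutual distance greater than $R$. The sets $N_w(A_i)$ are disjoint. Each $A_i$ can be translated into $\cb_v$, where $v$ is a fixed upper bound for the elements of length at most $D$. Since $\varphi(k)/k$ is nonincreasing, $|N_w(A)|\gg\sum_i\varphi(|A_i|)\ge\varphi(k)/m$.

For the upper bound, fix $x$. If $k>|\cb(\Fq)|/2$, then $q^{l(x\ast w)-l(x)}k>|\cb(\Fq)|/2$ and there is nothing to prove. Otherwise, any set of fewer than $k$ flags contains at most half of some translate of the cell $(BxB/B)(\Fq)$. This follows by averaging if $W$ is finite, and by translating far away if not. So $2\lceil k/q^{l(x)}\rceil$ translates of the cell cover a set $A$ of $k$ flags. Then $N_w(A)$ is covered by the corresponding translates of $(BxBwB/B)(\Fq)$. The latter set is a union of at most $2^{l(w)}$ cells, each of dimension at most $l(x\ast w)$. \qed

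\subsection*{1.5 Proof of Theorem 2} The upper bounds follow as in 1.4, using translates of $\cb_x\times\cb'_y$ in (1), and translates of $\cb_x$ and of $\cb'_y$ separately in (2).

For the lower bounds, take $\Xi=\cb\times\cb'$ and $M_{(aB,Ba')}=aBa'$. By Lemma 1(2), there are $x,y$ with $l(x)+l(y)=e(d)$ and $l(x\ast y)+\dim B\le d$. So (1) follows from \eqref{peel}.

Now let $q$ be prime and $E=A\times A'$. The procedure of 1.4 gives closed sets $V_s$, defined in bounded degree, with
$$\dim V_s\le d_s,\qquad A\times A'\subset\bigcup_sY(V_s),\qquad\sum_sq^{d_s}\ll|AA'|.$$
Let $T_{s,i}\subset\cb'$ be the set over which the fibre of $Y(V_s)$ has dimension $i$, and let $Y_{s,i}$ be the part of $Y(V_s)$ above it. There are boundedly many triples $(d_s,i,\dim T_{s,i})$. Hence the sets $Y_{s,i}$ with one fixed triple $(d,i,j)$ cover a subset $E^*\subset A\times A'$ with $|E^*|\gg kk'$. Let $\Delta$ be their number, so that $\Delta q^d\ll|AA'|$.

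The projection of $E^*$ to $A'$ has $\gg k'$ elements, and one of its fibres has $\gg k$ elements. Counting points in this fibre, in the projection and in $E^*$, we obtain
$$k\ll\Delta q^i,\qquad k'\ll\Delta q^j,\qquad kk'\ll\Delta q^{i+j}.$$
Together with $\Delta\ge1$, these give $\lceil k/q^i\rceil\lceil k'/q^j\rceil\ll\Delta$. The closure of $Y_{s,i}$ has a component of dimension $i+j$ whose image in $\cb'$ has dimension $j$. By Lemma 1(2), there are $x,y$ with $l(x)=i$, $l(y)=j$ and $l(x\ast y)+\dim B\le d$. This proves (2). \qed

\subsection*{1.6} From here until 1.9, $x=(x_1,\dots,x_n)$ denotes the coordinates of $\bA^n$, and $p$ is the characteristic of $\Fq$. Given $f_{d+1},\dots,f_n\in\Fq[x]$, put
$$y=(x_1,\dots,x_d,f_{d+1},\dots,f_n),\quad J=\det(\partial y_i/\partial x_j),\quad\delta=\sum_i\deg y_i.$$
Assume that $J\ne0$. Then $y$ is a system of \'etale coordinates on $\{J\ne0\}$, and $Z_f=\{f=0,\ J\ne0\}$ is smooth of dimension $d$. Its geometric components are disjoint, so each one containing a rational point is defined over $\Fq$. The degree of a variety is that of its projective closure.

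\begin{lem}
Let $Q$ be a power of $p$ and $P\in\Fq[x]$. In the unique expansion
$$P=\sum_{0\le\gamma_i<Q}P_\gamma^Q\,y^\gamma,\qquad P_\gamma\in\Fq[x][1/J],$$
each $JP_\gamma$ is a polynomial of degree at most $(\deg P)/Q+\delta$.
\end{lem}

Put $\omega=(Q-1,\dots,Q-1)$. The iterated Cartier operator on top forms is given by $\mathcal C(P\,dy)=P_\omega\,dy$, and it does not depend on the coordinates \cite[\S1.3]{BrK}. Since $dy=J\,dx$, we have $JP_\gamma\,dx=\mathcal C(Py^{\omega-\gamma}J\,dx)$. In the coordinates $x$, the operator $\mathcal C$ takes a polynomial of degree $D$ to a polynomial of degree at most $D/Q$. Finally, $\deg(y^{\omega-\gamma}J)\le Q\delta$. \qed

\

We now find, for any set $N$, a variety on which $N$ has nearly as many points as the degree allows. The proof combines the differentiation of vanishing polynomials from \cite{GK}, Frobenius roots of bounded degree as in \cite{BMS}, and a lower bound for Hilbert functions of the kind proved in \cite{CP}. Hilbert functions were used for finite-degree closures in \cite{NW}.

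\begin{lem}
Consider a sequence of nonempty sets $N\subset\Fq^n$, with $n$ fixed and $q\to\infty$. After passing to a subsequence and permuting coordinates, there are constants $d$ and $c>0$, polynomials $f_{d+1},\dots,f_n$ of degree $o(q)$ vanishing on $N$, and a geometric component $Z$ of $Z_f$ such that
$$|N\cap Z|\ge c\deg(Z)\,q^d.$$
\end{lem}

For $\epsilon>0$ and $z\in N$, consider the differentials at $z$ of the polynomials of degree at most $\epsilon q$ that vanish on $N$. Let $r(\epsilon)$ be the largest dimension of their span, as $z$ varies. On a subsequence, each $r(1/m)$ is eventually constant. These constants are nonincreasing in $m$, so they stabilize at a value $n-d$. Thus there is a fixed $\epsilon>0$ such that $r(\epsilon)=n-d$, and this rank is already attained by polynomials $f_{d+1},\dots,f_n$ of degree $o(q)$.

After permuting coordinates, $N'=\{z\in N;\ J(z)\ne0\}$ is nonempty. Let $Z'$ be the union of the components of $Z_f$ that meet $N'$. Write $\partial_i=\partial/\partial y_i$ for $i\le d$. We have $\delta=o(q)$, and we take $q$ large.

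\

(a) \emph{If $g$ vanishes on $N'$ and $\deg g\le3\epsilon q/4$, then $\partial^\beta(g/J)$ vanishes on $N'$ for all $\beta\in\mathbb N^d$ with $|\beta|\le2d^2$.}

By Cramer's rule, $\partial^\beta(g/J)=g_\beta/J^{2|\beta|+1}$ with $\deg g_\beta\le\deg g+2|\beta|\delta$. Suppose that $g_\beta$ vanishes on $N'$. Then $Jg_\beta$ vanishes on $N$ and has degree at most $\epsilon q$. Since $r(\epsilon)=n-d$, the differential of $g_\beta$ at any $z\in N'$ is a combination of the $df_i(z)$. So $\partial_ig_\beta(z)=0$ for $i\le d$, and (a) follows by induction.

\

(b) \emph{If $g$ vanishes on $N'$ and $\deg g\le\epsilon q/3$, then $g$ vanishes on $Z'$.}

We may assume that $d>0$. For $z\in N'$, the completed local ring of $Z'$ is $\mathcal O_z=\Fq[[u_1,\dots,u_d]]$, where $u_i=x_i-z_i$. Let $\fm_z$ be its maximal ideal. For an ideal $\fa\subset\mathcal O_z$, let $\fa^{[Q]}$ be the ideal generated by the $Q$-th powers of its elements. The monomials $x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ with $\alpha_i<Q$ form a basis of $\mathcal O_z$ over its $Q$-th powers. So, in the notation of Lemma 4,
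\begin{equation}\label{root}
P\in\fa^{[Q]}\iff P_{(\alpha,0)}\in\fa\text{ for all }\alpha.
\end{equation}

Suppose that $g$ does not vanish on $Z'$. Choose $Q$ so that $g\notin\fm_z^{[Q]}$ for some $z\in N'$. Let $s\ge1$ be maximal such that $g^s\notin\fm_z^{[Q]}$ for some $z\in N'$, and fix such a point $z$. Since $g$ vanishes on $N'$, we have $s<Q$. Put $P=g^{2s}$.

By the maximality of $s$ and \eqref{root}, the polynomials $JP_{(\alpha,0)}$ vanish on $N'$. By Lemma 4, their degrees are at most $2\epsilon q/3+\delta$. So (a) applies to them.

On the other hand, the expansion of $g^s$ at $z$ contains a monomial with all exponents less than $Q$. Hence $P$ has order less than $2dQ$ at $z$. Also $g^{ps}\notin\fm_z^{[pQ]}$, and so its divisor $P$ is not in $\fm_z^{[pQ]}$. Put $b=\min\{p,2d\}$ and $\fa=(u_1^b,\dots,u_d^b)$. Whichever value $b$ has, we conclude that $P\notin\fa^{[Q]}$. By \eqref{root}, some $P_{(\alpha,0)}$ contains a monomial $u^\beta$ with all $\beta_i<b$. Then $\beta!\ne0$ in $\Fq$, so $\partial^\beta P_{(\alpha,0)}(z)\ne0$. As $|\beta|\le2d^2$, this contradicts (a).

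\

By linearity, (b) also holds for polynomials over $\overline{\mathbb F}_q$. Choose affine linear functions $\lambda_1,\dots,\lambda_d$ over $\overline{\mathbb F}_q$ which cut $Z'$ transversally in $\deg Z'$ points. For each such point $v$, write the column $(\lambda,f)$ as $L_v(x)(x-v)$, where the $i$-th row of the polynomial matrix $L_v$ has degree less than $\deg y_i$. Then $\det L_v$ has degree at most $\delta$. It is nonzero at $v$ and zero at the other points of the section.

The products $\lambda^\alpha\det L_v$ are linearly independent on $Z'$. Indeed, in a relation choose a term $(v,\alpha)$ with $|\alpha|$ least, and expand at $v$ in the local parameters $\lambda$. By (b), the products with $|\alpha|\le\epsilon q/4$ remain independent as functions on $N'$. Therefore
$$|N'|\ge\deg(Z')\,(\epsilon q/4)^d/d!.$$
Some component of $Z'$ satisfies the same inequality. \qed

\subsection*{1.7} Keep the sequence of Lemma 5, and fix a nonprincipal ultrafilter on its indices. The words ``almost all'' and the symbol $o(\cdot)$ now refer to it. Inside the ultraproduct of the fields $\Fq(Z)$, let $F$ be the subfield of quotients of polynomials of degree $o(q)$. Let $\zeta\in F^n$ be given by the coordinates.

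By B\'ezout's theorem, a polynomial $P$ which is nonzero on $Z$ has at most $\deg(P)\deg(Z)q^{d-1}$ zeros in $Z(\Fq)$. So Lemma 5 gives:

\

($\dagger$) \emph{A polynomial of degree $o(q)$ which is nonzero on $Z$ vanishes at only $o(|N\cap Z|)$ points of $Z(\Fq)$.}

\

Since $x_1,\dots,x_d$ are \'etale coordinates on $Z$, there is a unique $\Fq$-algebra homomorphism
$$\theta:\Fq[Z]\to\Fq[Z][[t_1,\dots,t_d]],\qquad\theta(a)=\sum_\beta D_\beta(a)t^\beta,$$
with $D_0=\mathrm{id}$ and $\theta(x_i)=x_i+t_i$ for $i\le d$. It extends to $\Fq(Z)$. By uniqueness, applying $\theta$ in new variables $t'$ to the coefficients of $\theta(a)$ has the effect of replacing $t$ by $t+t'$.

Solving $f(\theta(x))=0$ order by order expresses each $D_\beta(x_i)$ as a fixed polynomial in $1/J$ and the Hasse derivatives of $f$. By Taylor's formula, each $D_\beta$ therefore preserves $F$. We obtain a homomorphism $\theta:F\to F[[t]]$. Put $\zeta(t)=\theta(\zeta)$ and $F_0=\{a\in F;\ \theta(a)=a\}$.

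The next lemma says that the formal germ $\zeta(t)$ is algebraic. Its proof uses the auxiliary functions of Stepanov's method, in the form given by St\"ohr and Voloch \cite{SV}.

\begin{lem}
The ideal $\fa=\{\Psi\in F[X_1,\dots,X_n];\ \Psi(\zeta(t))=0\}$ defines a variety of dimension at most $d$, and it is generated by polynomials over $F_0$. The elements $\zeta_1,\dots,\zeta_d$ are algebraically independent over $F_0$. If almost all $q$ are prime, then every element of $F_0$ is represented by a sequence of constants in $\Fq$.
\end{lem}

Fix $j$, and let $h(j)$ be the dimension of the image of $F[X]_{\le j}$ in $F[[t]]$. Use a monomial order which refines degree. Choose $\Phi_1,\dots,\Phi_{h(j)}\in F[X]_{\le j}$ whose images have distinct least monomials $t^{\alpha_1},\dots,t^{\alpha_{h(j)}}$.

After clearing denominators, $\Phi_i$ is represented by polynomials $\Phi_i(x,X)$ of degree $o(q)$ in $x$. Only finitely many monomials precede $t^{\alpha_i}$. So, for almost all indices, $\Phi_i(x,\theta(x))\in\Fq[Z][[t]]$ has least monomial $t^{\alpha_i}$. Let $S$ be the set of $z\in Z(\Fq)$ at which none of these $h(j)$ least coefficients vanishes. By ($\dagger$), $|S|\ge\frac c2\deg(Z)q^d$.

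Let $z\in S$ and $u_i=x_i-z_i$. Both $x^q=(x_1^q,\dots,x_n^q)$ and $\theta(x)|_{t=u^q-u}$ are points of $Z$ with values in $\mathcal O_z$. They have the same reduction and the same first $d$ coordinates, so they are equal. Hence the expansion of $\Phi_i(x,x^q)$ at $z$ has least monomial $u^{\alpha_i}$.

Put $\chi_z=\prod_{m=1}^n(1-(x_m-z_m)^{q-1})$. The functions $\chi_z\Phi_i(x,x^q)$, for $z\in S$ and $i\le h(j)$, are linearly independent on $Z$. Indeed, in a relation choose a term $(z,i)$ with $\alpha_i$ least. In the expansion at $z$, no other term contains $u^{\alpha_i}$.

These functions have degree at most $T=(n+j+1)q$. By Chardin's theorem \cite{Ch}, the polynomials of degree at most $T$ span a space of dimension at most $\deg(Z)\binom{T+d}d$ on $Z$. It follows that
$$h(j)\le\tfrac2c\,(n+j+2)^d.$$
This holds for every $j$, so $\dim F[X]/\fa\le d$.

Next let $\sum c_\gamma X^\gamma\in\fa$. Apply $\theta$, in variables $t'$, to the identity $\sum c_\gamma\zeta(t)^\gamma=0$, and then replace $t$ by $t-t'$. The coefficient of $t'^\beta$ gives $\sum D_\beta(c_\gamma)X^\gamma\in\fa$. For an element of the reduced Gr\"obner basis of $\fa$ and $\beta\ne0$, this polynomial involves only standard monomials, so it is zero. Thus the Gr\"obner basis has coefficients in $F_0$.

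If $\Psi\in F_0[X_1,\dots,X_d]$ vanishes at $(\zeta_1,\dots,\zeta_d)$, then applying $\theta$ gives $\Psi(\zeta_1+t_1,\dots,\zeta_d+t_d)=0$. So $\Psi=0$.

Finally, suppose that $q=p$ for almost all indices, and let $a=P/P'\in F_0$. For almost all indices $da=0$, so $a=b^p$ in $\mathbb F_p(Z)$. Apply Lemma 4 to $PP'^{p-1}$, which equals $(bP')^p$ on $Z$, with $Q=p$. By uniqueness of the expansion on $Z$, we get $b=P''/(JP')$ with $\deg P''=o(p)$. At every $z\in Z(\mathbb F_p)$ with $P'(z)\ne0$, we have $a(z)=b(z)^p=b(z)$. By ($\dagger$), $a=b$. So $a^p=a$, and $a\in\mathbb F_p$. \qed

\subsection*{1.8 Proof of Lemma 3} For bounded $q$ we may take $d=n$, $N_0=N$ and $V=\bA^n$. So if the lemma fails, there is a sequence of counterexamples with $C\to\infty$ and $q\to\infty$. Apply Lemmas 5 and 6 to the sets $N$. Let $\Psi_1,\dots,\Psi_m\in F_0[X]$ generate $\fa$, and let $V$ be their zero set over $\overline F$.

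The constructible set $\{(\xi,z);\ z\in M_\xi\subset V\}$ is defined over $F_0$ and has dimension at most $e(d)+\sigma$. The transcendence degree of $F_0(\zeta)$ over $F_0$ is at least $d$. Therefore
\begin{equation}\label{fibre}
\dim V\le d,\qquad\dim\{\xi;\ \zeta\in M_\xi\subset V\}\le e(d)+\sigma-d.
\end{equation}

We now specialize to points of $Z$. For $z\in Z(\Fq)$ at which the denominators are nonzero, let $\Psi_{i,z}$ be obtained by evaluating the coefficients of $\Psi_i$ at $z$. Let $V_z$ be the zero set of the $\Psi_{i,z}$. By quantifier elimination for algebraically closed fields, \eqref{fibre} is a Boolean combination of polynomial equations over $\mathbb Z$ in $\zeta$ and the coefficients of the $\Psi_i$. The same combination works in every characteristic, and the values of these polynomials lie in $F$. Hence there is a polynomial $P$ of degree $o(q)$, nonzero on $Z$, such that for almost all indices \eqref{fibre} holds for $(V_z,z)$ at every point of
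$$N_0=\{z\in N\cap Z;\ P(z)\ne0\}.$$
By ($\dagger$), $|N_0|\ge\frac c2q^d$. Moreover, for any fixed $\mu$ and almost all indices, the identity $\Psi_i(\zeta(t))=0$ shows that $\Psi_{i,z}|_Z$ vanishes to order at least $\mu$ at each $z\in N_0$.

Let $\xi\in E$ and $z\in M_\xi\cap N_0$. The Laurent polynomials $f_i\circ\phi_\xi$ have degree $o(q)$ and vanish at all rational points, so they are zero. The open set where $J\circ\phi_\xi\ne0$ is irreducible, and its image meets $Z$. So it maps into $Z$. This has two consequences.

First, $(JP)\circ\phi_\xi$ is nonzero and has degree $o(q)$. Thus $|M_\xi\cap N_0|\ge q^\sigma/2$.

Second, $\Psi_{i,z}\circ\phi_\xi$ has bounded degree and vanishes to order at least $\mu$ at a point. If $\mu$ was chosen large enough, it is zero. Thus $M_\xi\subset V_z$.

By \eqref{fibre} for $(V_z,z)$, each $z\in N_0$ therefore lies on $O(q^{e(d)+\sigma-d})$ of the sets $M_\xi$ with $\xi\in E$. Counting incidences between $E_0$ and $N_0$ gives
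$$|E_0|\,q^\sigma\ll|N_0|\,q^{e(d)+\sigma-d},$$
which is (1). If almost all $q$ are prime, then $V_z$ does not depend on $z$ by Lemma 6, and (2) follows. So the conclusion of the lemma holds for almost all indices with a single constant. This is a contradiction. \qed

\subsection*{1.9} We finish with two consequences for reductive $G$, and their explicit form in each type. Let $P,P'\supset B$ be parabolic subgroups. The \emph{shadow} of $S\subset(G/P)(\Fq)$ is the set $\mathrm{sh}(S)$ of cosets of $P'(\Fq)$ which meet a coset of $P(\Fq)$ belonging to $S$. The shadow of a subvariety is defined in the same way over $\overline{\mathbb F}_q$. The following is a Kruskal--Katona theorem, up to constants, for the building of $G$.

\begin{cor}
For every $q$ and $1\le k\le|(G/P)(\Fq)|$,
$$\min_{|S|=k}|\mathrm{sh}(S)|\asymp\min_Xq^{\dim\mathrm{sh}(X)}\lceil k/q^{\dim X}\rceil,$$
where $X$ runs over the Schubert varieties of $G/P$.
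\end{cor}

Let $w_P,w_{P'}$ be the longest elements of the corresponding subgroups of $W$. Apply Theorem 1 to the preimage $A$ of $S$, with $w=w_P\ast w_{P'}$. Then $N_w(A)$ lies in the preimage of $\mathrm{sh}(S)$. Replacing $x$ by $x\ast w_P$ preserves $x\ast w$ and does not decrease $l(x)$. After this replacement, $\cb_x$ and $\cb_{x\ast w}$ are the preimages of a Schubert variety $X$ and of $\mathrm{sh}(X)$. This gives the lower bound. The upper bound follows from translates of $X$, as in 1.4. \qed

\

In the classical types, take $k$ subspaces of dimension $j$ in the natural module, totally isotropic or totally singular if there is a form. The least number of projective points in their union is
$$\asymp\ \min_dq^d\lceil k/q^{e_d}\rceil,$$
where $e_d$ is the largest dimension of the variety of such subspaces inside a $d$-dimensional Schubert variety of points.

\

{\bf Type $A_r$:} $e_d=j(d+1-j)$ for $j-1\le d\le r$. This is Oberlin's theorem.

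\

{\bf Types $B_r$, $C_r$ and $D_r$:} Here $j-1\le d\le2r-1$ in types $B_r$ and $C_r$, and $j-1\le d\le2r-2$ in type $D_r$. We have
$$e_d=\begin{cases}j(d+1-j),&\text{if }d\le r-1;\\ j(r-j)+\binom{d-r+2}2,&\text{if }r\le d\le r+j-1;\\ j(d+1-j)-\binom j2,&\text{if }d\ge r+j.\end{cases}$$

To check this, note that the answer depends only on the Coxeter system, so $B_r$ reduces to $C_r$. For $d\le r-1$, the Schubert varieties of points are linear spaces on which the form vanishes. Let $d\ge r$, and put $\eta=0$ for $C_r$ and $\eta=1$ for $D_r$. The Schubert variety then spans a vector space of dimension $m=d+1+\eta$, on which the form has rank $2s$ with $s=m-r$. The subspaces whose image modulo the radical has dimension $i$, if there are any, form a variety of dimension
$$j(m-2s-j+i)+i(2s-i)-\tbinom{i+\eta}2.$$
This increases with $i$ up to $i=\min\{s,j\}$, and that value gives the formula.

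\

For the second consequence, let $W$ be irreducible, with longest element $w_0$ of length $\nu$. Let $\varepsilon$ be the largest integer such that $x\ast y=w_0$ whenever $l(x)+l(y)\ge2\nu-\varepsilon$.

\begin{cor}
For every prime power $q$, if $|A||A'|\ge q^{2\nu-\varepsilon}$, then $|AA'|\gg|G(\Fq)|$. No larger real number can replace $\varepsilon$.
\end{cor}

Lengthening $x$ on the left or $y$ on the right by a simple reflection increases $l(x\ast y)$ by at most one. Hence
$$l(x\ast y)+\max\{0,\ 2\nu-\varepsilon-l(x)-l(y)\}\ge\nu$$
for all $x,y$, and Theorem 2(1) gives the first statement. For the second, choose $x,y$ with $l(x)+l(y)=2\nu-\varepsilon-1$ and $x\ast y\ne w_0$. Take for $A$ a union of about $q^\kappa$ translates of $\cb_x(\Fq)$ as in 1.4, where $\kappa<1$, and take $A'=\cb'_y(\Fq)$. Then $|A||A'|\gg q^{2\nu-\varepsilon-1+\kappa}$, while $|AA'|\ll q^{\kappa-1}|G(\Fq)|$. \qed

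\

Over $\mathbb C$, the equality $x\ast y=w_0$ says that $\cb_x$ meets a general translate of $\cb_{y^{-1}}$, that is, that their classes have nonzero product. So $\varepsilon$ is the effective good divisibility of $G/B$. It was computed in \cite{MOS} for the classical types and in \cite{HLL} for all types.

\

{\bf Types $A_r$, $B_r$, $C_r$, $D_r$:} $\varepsilon=r,\ 2r-1,\ 2r-1,\ 2r-3$, respectively.

\

{\bf Types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$:} $\varepsilon=5,\ 12,\ 12,\ 19,\ 40$, respectively.

\

For comparison, Gowers's quasirandomness argument \cite{Go} uses the least degree of a nontrivial representation. In types $F_4$, $E_6$, $E_7$ and $E_8$ it gives the conclusion of Corollary 2 only with $11$, $11$, $17$ and $29$ in place of $\varepsilon$.

\end{document}
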